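\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, latexsym, a4}

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{\sf Hom}
\DeclareMathOperator{\Coker}{\sf Coker}
\DeclareMathOperator{\Tor}{\sf Tor}
\newenvironment{pf}{\par\noindent{\it Proof}.}{\qed\par\medskip}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}

\begin{document}

\centerline{\large\bf Andr\'e-Quillen homology via a relatively projective resolution}

\bigskip\bigskip
{\footnotesize We give a short proof of Pirashvili's theorem that
Andr\'e-Quillen homology is a relative derived functor on $\Gamma$-modules.
A change of variables shows that the Loday functor of a polynomial algebra is
relatively projective for every module of coefficients. The two theories are
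therefore computed by the same chain complex.}

\bigskip
\noindent{\bf Keywords:} Andr\'e-Quillen homology, $\Gamma$-modules, Loday
functor, relatively projective resolution

\noindent{\bf AMS classification:} 13D03, 18G25.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix a field $K$; unadorned tensor products are over $K$. The category $\Gamma$
has as objects the sets $[n]=\{0,\dots,n\}$, $n\geq 0$, and as morphisms the
maps preserving $0$. By a $\Gamma$-module we mean a covariant functor $F$ from
$\Gamma$ to vector spaces. Write
$$\pi_0(F)=\Coker\big(d_0-d_1+d_2:F([2])\to F([1])\big),$$
where $d_0,d_1,d_2$ come from the maps which send the pair $(1,2)$ to $(1,0)$,
$(1,1)$, $(0,1)$ respectively.

A commutative algebra $A$ and an $A$-module $M$ determine Loday's
$\Gamma$-module $\LL(A,M)$, with values $M\ot A^{\ot n}$ \cite{L}. Pirashvili
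and Richter \cite{PR} showed that the left derived functors of $\pi_0$, evaluated
on $\LL(A,M)$, give the Robinson-Whitehouse homology ${\sf H}^\Gamma_*(A,M)$.
Pirashvili \cite{P} then introduced relative derived functors $\pi_*^{\Y}$ of
$\pi_0$ and proved that they give Andr\'e-Quillen homology:
$${\sf D}_*(A,M)\cong\pi_*^{\Y}(\LL(A,M)).$$

The core of his proof is the vanishing of $\pi_i^{\Y}(\LL(P,M))$ for $i>0$ and
$P$ a polynomial algebra. It is obtained in stages. The case $M=P=K[t]$ comes
first; a K\"unneth formula for $\pi_*^{\Y}$ gives the case of several variables;
and long exact sequences with an induction on $i$ lead from free modules to
arbitrary ones. The theorem then follows by computing with acyclic resolutions.
The proof of the analogue for commutative monoids by Kurdiani and Pirashvili
\cite{KP} passes through the same stages.

We replace these stages by one formula, which exhibits $\LL(P,M)$ as a retract
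of $M\ot\LL(P,P)$. It gives more than the vanishing: $\LL(P,M)$ is
$\Y$-projective for {\it every} $M$ (Proposition \ref{key}). The theorem can then
be read off from the definition of $\pi_*^{\Y}$. No K\"unneth formula, long exact
sequence, induction on the degree or acyclic resolution is needed.

The framework of Section 2 and the idea of applying $\LL$ to a simplicial
resolution are Pirashvili's. So is the $\Y$-projectivity of $\LL(P,P)$, which is
contained in \cite[Example 3.1 and Lemma 2.2]{P}; compare
\cite[Corollary 3.3]{KP}, which concerns projective coefficients. (Numbers refer
to the arXiv versions.) Our formula is a form of the classical shearing map of a
Hopf algebra, familiar from the ``inverse process'' of Cartan and Eilenberg
\cite[Chapter X]{CE}. What we add is its use for $\Y$-projectivity with
arbitrary coefficients. No result of \cite{P} or \cite{KP} is assumed below.

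\section{Relatively projective $\Gamma$-modules}

We recall the definitions of \cite{P}. A partition
$\lambda=(\lambda_1,\dots,\lambda_k)$ of $n\geq 0$ has a Young subgroup
$\Sigma(\lambda)=\Sigma_{\lambda_1}\times\dots\times\Sigma_{\lambda_k}$ in
$\Sigma_n={\rm Aut}_\Gamma([n])$. The empty partition of $0$ is allowed. A
morphism $F\to T$ of $\Gamma$-modules is a {\it $\Y$-epimorphism} if the map of
invariants $F([n])^{\Sigma(\lambda)}\to T([n])^{\Sigma(\lambda)}$ is onto for all
$n$ and all partitions $\lambda$ of $n$. The trivial group is a Young subgroup,
so such a morphism is an epimorphism. A $\Gamma$-module $Z$ is {\it
$\Y$-projective} if $\Hom(Z,-)$ takes $\Y$-epimorphisms to surjections. This
property passes to direct sums and to retracts.

Let $\Gamma(\lambda)([m])$ be the vector space whose basis consists of the pointed
maps $[n]\to[m]$, taken up to precomposition with $\Sigma(\lambda)$. This defines
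a $\Gamma$-module $\Gamma(\lambda)$, and the Yoneda lemma gives
$$\Hom(\Gamma(\lambda),F)\cong F([n])^{\Sigma(\lambda)}.$$
Hence $\Gamma(\lambda)$ is $\Y$-projective. Moreover any $F$ receives a
$\Y$-epimorphism from a sum of such modules, with one summand for each morphism
$\Gamma(\lambda)\to F$.

An augmented complex $Z_*\to Z_{-1}=F$ is a {\it $\Y$-resolution} if each $Z_q$,
$q\geq 0$, maps $\Y$-epimorphically onto the cycles of $Z_{q-1}$, all elements of
$F$ being counted as cycles. In other words, in each complex $Z_*([n])$ every
$\Sigma(\lambda)$-invariant cycle is the boundary of a
$\Sigma(\lambda)$-invariant chain. If in addition the $Z_q$, $q\geq 0$, are
$\Y$-projective, we speak of a {\it $\Y$-projective resolution}, and by definition
$$\pi_i^{\Y}(F)=H_i(\pi_0(Z_*)).$$
As always in relative homological algebra \cite[Chapters IX and XII]{M}, a
morphism of $\Gamma$-modules lifts to such resolutions, uniquely up to chain
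homotopy. Thus $\pi_i^{\Y}$ is a functor, and any $\Y$-projective resolution
computes it.

\section{Andr\'e-Quillen homology and the Loday functor}

Let $A$ be a commutative $K$-algebra and $M$ an $A$-module. Choose a free
simplicial resolution of $A$, that is, an augmented simplicial commutative
algebra $P_*\to A$ whose augmented chain complex is exact and whose terms $P_q$,
$q\geq0$, are polynomial algebras. Then $M$ is a module over each $P_q$, and
$${\sf D}_i(A,M)=H_i(\Omega^1_{P_*}\ot_{P_*}M)$$
does not depend on the choice \cite{Q}. Here and below a simplicial object is
regarded as a complex, with the alternating sum of the faces as differential.

The Loday functor has values $\LL(A,M)([n])=M\ot A^{\ot n}$. A pointed map
$f:[n]\to[m]$ sends $a_0\ot\dots\ot a_n$, where $a_0\in M$, to the tensor whose
$j$-th factor is the product of the $a_i$ with $f(i)=j$.

\begin{Le}\label{zero}
There is an isomorphism $\pi_0(\LL(A,M))\cong\Omega^1_A\ot_AM$, natural in the
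pair $(A,M)$.
\end{Le}

\begin{pf}
For $u\in M$ and $a,b\in A$ we have
$$(d_0-d_1+d_2)(u\ot a\ot b)=bu\ot a-u\ot ab+au\ot b.$$
The $A$-module $\Omega^1_A$ is generated by symbols $da$, which are $K$-linear in
$a$, subject to $d(ab)=b\,da+a\,db$. So $u\ot a\mapsto da\ot u$ induces the
isomorphism.
\end{pf}

\begin{Pro}\label{key}
Let $P$ be the polynomial algebra on an arbitrary set $X$. Then $\LL(P,M)$ is
$\Y$-projective for every $P$-module $M$.
\end{Pro}

\begin{pf}
Put $R=\LL(P,P)$. Then $R([m])=P^{\ot(m+1)}$ is the polynomial algebra on
variables $x_i$, with $x\in X$ and $i\in[m]$, and a pointed map $f$ acts as the
algebra homomorphism $x_i\mapsto x_{f(i)}$.

We first check that $R$ is $\Y$-projective. For a monomial $w$ of $P$, let
$R_w\subset R$ be spanned by the monomials which become $w$ when the indices are
erased. Then $R=\bigoplus_wR_w$ as a $\Gamma$-module. Write
$w=x^{\lambda_1}y^{\lambda_2}\cdots z^{\lambda_k}$, with distinct variables and
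with $\lambda$ a partition of $n=\deg w$. A monomial of $R_w([m])$ arises by
attaching an index to each of the $n$ factors of $w$, that is, from a pointed map
$[n]\to[m]$. Two maps give the same monomial exactly when they differ by an
element of $\Sigma(\lambda)$. Hence $R_w\cong\Gamma(\lambda)$, and $R$ is
$\Y$-projective.

Now make $R([m])$ a $P$-algebra by $x\mapsto x_0$, so that
$\LL(P,M)=M\ot_PR$. Make $P\ot R([m])$ a $P$-algebra through its first factor.
Let $\mu:P\ot R([m])\to R([m])$ be the multiplication, and define a $K$-algebra
homomorphism $\sigma:R([m])\to P\ot R([m])$ by
$$\sigma(x_i)=x\ot 1+1\ot(x_i-x_0),\qquad x\in X,\ i\in[m].$$
Since $\sigma(x_0)=x\ot1$, the map $\sigma$ is $P$-linear, as is $\mu$. Both
commute with every pointed map $f$, because $f(0)=0$. Finally
$\mu\sigma(x_i)=x_0+(x_i-x_0)=x_i$, so $\mu\sigma=1$.

Applying $M\ot_P-$, we see that $\LL(P,M)$ is a retract of the $\Gamma$-module
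$M\ot R$. A $K$-basis of $M$ identifies the latter with a direct sum of copies
of $R$.
\end{pf}

\section{The comparison theorem}

We use the standard resolution attached to the symmetric algebra functor $S$
(see \cite[Section 8.6]{W}). Its terms are $P_{-1}=A$ and $P_q=S(P_{q-1})$ for
$q\geq 0$; the latter are polynomial algebras since $K$ is a field. The face
$\partial_0:P_q\to P_{q-1}$ is the algebra homomorphism extending the identity of
$P_{q-1}$, and $\partial_i=S(\partial_{i-1})$ for $1\leq i\leq q$. The linear
inclusions $\eta:P_{q-1}\to S(P_{q-1})=P_q$ therefore satisfy
\begin{equation}\label{extra}
\partial_0\eta=1,\qquad \partial_i\eta=\eta\partial_{i-1}\quad(i\geq1).
\end{equation}
In particular $\eta$ contracts the augmented complex, so $P_*\to A$ is a free
simplicial resolution. It is functorial in $A$.

\begin{Le}\label{res}
The augmented complex $\LL(P_*,M)\to\LL(A,M)$ is a $\Y$-resolution.
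\end{Le}

\begin{pf}
Its value on $[n]$ has terms $M\ot P_q^{\ot n}$, $q\geq-1$, and differential
$\partial=\sum_i(-1)^i\,1_M\ot\partial_i^{\ot n}$. Put $h=1_M\ot\eta^{\ot n}$.
By (\ref{extra}) we have $\partial h+h\partial=1$, and $h$ commutes with
$\Sigma_n$. So a $\Sigma(\lambda)$-invariant cycle $z$ is the boundary of the
$\Sigma(\lambda)$-invariant chain $hz$.
\end{pf}

\begin{Th}[Pirashvili]\label{main}
Let $A$ be a commutative $K$-algebra and $M$ an $A$-module. For all $i\geq0$
there is an isomorphism
$${\sf D}_i(A,M)\cong\pi_i^{\Y}(\LL(A,M)),$$
natural in the pair $(A,M)$.
\end{Th}

\begin{pf}
By Proposition \ref{key} and Lemma \ref{res}, $\LL(P_*,M)$ is a $\Y$-projective
resolution of $\LL(A,M)$, and it is functorial in $(A,M)$. Lemma \ref{zero} now
gives
$$\pi_i^{\Y}(\LL(A,M))=H_i\big(\pi_0\LL(P_*,M)\big)\cong
H_i(\Omega^1_{P_*}\ot_{P_*}M)={\sf D}_i(A,M).$$
\end{pf}

In characteristic zero, averaging shows that all epimorphisms are
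$\Y$-epimorphisms, so the $\pi_*^{\Y}$ are the ordinary derived functors of
$\pi_0$. With the theorem of \cite{PR} recalled in the introduction we recover,
as in \cite{P}, a result of Whitehouse \cite{Wh}.

\begin{Co}
Over a field of characteristic zero, ${\sf D}_*(A,M)$ and
${\sf H}^\Gamma_*(A,M)$ are naturally isomorphic.
\end{Co}

\noindent{\bf Remarks}. i) The resolution $\LL(P_*,M)$ computes the relative
derived functors of any additive functor at $\LL(A,M)$. For instance, for every
contravariant functor $T$ from $\Gamma$ to vector spaces, the groups considered
at the end of \cite{P} are
$$\Tor^{\Y}_*(T,\LL(A,M))\cong H_*\big(T\ot_\Gamma\LL(P_*,M)\big).$$

\smallskip
ii) It is noted in \cite{P} that the theorem also holds over a commutative ring
$K$, provided $A$ and $M$ are $K$-projective. The present proof covers this case
with two changes. In Proposition \ref{key}, $M\ot R$ is now a retract of a sum of
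copies of $R$, which is enough. In Lemma \ref{res}, as $S(A)$ need not be
polynomial, we take for $P_*$ the functorial resolution obtained by iterating
the polynomial algebra on the underlying set, and argue as in
\cite[Lemma 4.3]{P}. On normalized chains, $P_*\to A$ is a quasi-isomorphism of
nonnegatively graded complexes of projective $K$-modules, hence a chain homotopy
equivalence. Under the Dold-Kan correspondence chain homotopic maps correspond
to simplicially homotopic maps \cite[Theorem 8.4.1]{W}, so $P_*\to A$ is a
homotopy equivalence of simplicial $K$-modules. It remains one after degreewise
application of the functor $V\mapsto(M\ot V^{\ot n})^{\Sigma(\lambda)}$, and this
is the assertion of Lemma \ref{res}.

\end{document}
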